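# Emptiness is decidable for two-way nondeterministic automata with one reversal-bounded counter

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that emptiness is decidable for two-way nondeterministic finite automata with one reversal-bounded counter. This was known for deterministic machines (1995) and for bounded languages (2002), and the general case was open. We deduce it from a decidability theorem for two-way automata with integer weights. The same theorem shows that emptiness of nondeterministic two-way Parikh automata is decidable if the cycle weights in each strongly connected component are collinear, with no bound on visits. A single component of rank two makes the problem undecidable. We also prove the succinctness conjecture of Filiot, Guha and Mazzocchi.

## 1. Introduction

### Previous results

A counter is *reversal-bounded* if it alternates between increasing and decreasing at most a given number of times. For two-way automata with such counters, the following was known about emptiness.

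- With two counters it is undecidable, even for deterministic machines (Ibarra [13]).
- With one counter it is decidable for deterministic machines over *bounded* languages, that is, subsets of $w_1^*\cdots w_l^*$ (Gurari and Ibarra [12]).
- With one counter it is decidable for all deterministic machines (Ibarra, Jiang, Tran and Wang [14]).
- With one counter it is decidable for nondeterministic machines over bounded languages (Dang, Ibarra and Sun [4]).

The remaining case, nondeterministic machines with one counter on arbitrary inputs, is a long-standing open problem [15]. The class is usually denoted 2NCM(1). Open questions on checking stack automata [16] and on store languages [9] have been reduced to it.

Two-way Parikh automata are a closely related model. Their transitions carry vectors in $\mathbb Z^d$, and the sum along an accepting run must satisfy a Presburger formula. Filiot, Guha and Mazzocchi [8] proved that emptiness is undecidable in general, and decidable if each input position is visited boundedly often.

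### New results

**Theorem 1.** Emptiness is decidable for two-way nondeterministic finite automata with one reversal-bounded counter. The reversal bound may be part of the input.

This follows from a more general statement. A *weighted automaton* is a two-way nondeterministic finite automaton with an integer weight on each transition. Let $\mathrm{Val}(A,w)$ be the set of total weights of accepting runs of $A$ on $w$.

An *EPAD formula* (existential Presburger arithmetic with divisibility) is built using $\wedge,\vee,\exists$ from atoms $f\le g$ and $f\mid g$. Here $f,g$ are affine forms with integer coefficients, and variables range over $\mathbb Z$.

**Theorem 2.** Given weighted automata $A_1,\dots,A_r$ and an EPAD formula $\varphi$, it is decidable whether there are a word $w$ and integers $z_j\in\mathrm{Val}(A_j,w)$ such that $\varphi(z_1,\dots,z_r)$ holds.

Consider a strongly connected component of the state graph of a two-way Parikh automaton. Its *rank* is the dimension of the space spanned by the weight vectors of its closed walks.

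**Theorem 3.** Emptiness of nondeterministic two-way Parikh automata is decidable if all components have rank at most one, and in particular in dimension one. It is undecidable if one component may have rank two and all others have rank at most one.

Finally, let $L_n$ consist of the words $a^k\#u$ with $u\in\{b,c\}^*$ and $k=|\{i\le |u|-n:u_i\ne u_{i+n}\}|$. A deterministic two-way Parikh automaton with $O(n)$ states accepts $L_n$. It was conjectured in [8] that one-way Parikh automata for $L_n$ are exponentially larger.

**Theorem 4.** Every one-way Parikh automaton for $L_n$ has at least $2^{n-1}$ states, whatever its dimension and acceptance formula.

### Outline

If a run repeats only boundedly many different cycles, its weight can be described in EPAD. The difficulty is that on an arbitrary word a run may use unboundedly many cycles of different weights. One cannot in general remove these while keeping the letter counts of the word (Proposition 11).

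We therefore use the abundance of cycles. It lets us rearrange the word so that three cheap cycles have weights with a small greatest common divisor (Sections 4–6). These cycles can replace all the others, provided the weight still to be produced is quadratically larger than theirs. The rearrangement only makes it larger by a constant factor, although we may choose that constant. An arithmetic lemma (Section 3) then passes to a different solution in which the gap is quadratic.

## 2. Preliminaries

We use the following classical facts, all of which are effective.

- Monadic second-order properties of words are regular.
- Parikh images of regular languages are Presburger-definable.
- Every Presburger set is defined by a Boolean combination of linear inequalities and congruences. It is also a finite union of sets $b+\mathbb Np_1+\dots+\mathbb Np_m$ with linearly independent $p_i$ [10, 11].
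- Satisfiability of EPAD formulas is decidable (Bel'tyukov [2], Lipshitz [18]).

We also use the *zero-sum principle*: any sequence of at least $|G|$ elements of a finite abelian group $G$ has a nonempty subsequence with sum zero. We write $\langle c_1,\dots,c_k\rangle=\mathbb Nc_1+\dots+\mathbb Nc_k$.

**Walks.** A configuration of a weighted automaton on $w$ is a pair of a state and a position of ${\vdash}w{\dashv}$. Runs are walks in the configuration graph. We may assume that there is one initial and one final configuration, that they are distinct, and that no edge leaves the final one.

We identify a walk $\gamma$ with its multiset of edges and write $\mathrm{wt}(\gamma)$ for its weight. It is *$k$-thin* if it uses each edge at most $k$ times. Two walks *touch at position $i$* if there is a configuration at position $i$ that both of them leave. If a closed walk touches an accepting run, their sum is an accepting run, by splicing.

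A $k$-thin multiset of edges is encoded over a finite alphabet by labelling each position with the multiplicities of the transitions taken there. Its weight is a linear function of the letter counts of the labelled word. Touching at position $i$ depends only on the labels at $i$.

By Euler's theorem, being an accepting run or a closed walk amounts to local degree conditions together with connectivity. Both properties are therefore monadic second-order definable, and hence regular.

**Schemes.** A *$k$-scheme* of $A$ on $w$ is a tuple $(\beta;\gamma_1,\dots,\gamma_k)$ of $k$-thin walks, where $\beta$ is an accepting run and each $\gamma_i$ is a closed walk that is empty or touches $\beta$. Its *values* are the elements of
$$\mathrm{wt}(\beta)+\langle \mathrm{wt}(\gamma_1),\dots,\mathrm{wt}(\gamma_k)\rangle\subseteq \mathrm{Val}(A,w).$$
Padding with empty walks turns a $k$-scheme into a $k'$-scheme for any $k'\ge k$.

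A *solution* of an instance of Theorem 2 is a tuple $(w,z_1,\dots,z_r)$ as in that theorem. It is a *$k$-solution* if each $z_j$ is a value of a $k$-scheme of $A_j$ on $w$.

**Lemma 5.** Given $k$, consider tuples of $k$-schemes of $A_1,\dots,A_r$ on a common word. The set of their weight vectors is effectively Presburger-definable. The existence of a $k$-solution is decidable.

*Proof.* The words labelled with such tuples form a regular language, so Parikh's theorem gives the first claim. The relation $u\in\mathbb Nc$ is EPAD-definable: either $u=0$, or $c\mid u$ and $u,c$ have the same strict sign. Hence being a value of a scheme is an EPAD condition on its weights. ∎

Theorem 2 thus follows from the next theorem, proved in Sections 3–6.

**Theorem 6.** From an instance one can compute $k$ such that, if the instance has a solution, it has a $k$-solution.

## 3. From a constant gap to a quadratic gap

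**Lemma 7.** Given an EPAD formula $\Theta$ and a nonempty finite family of pairs $(c_j,e_j)$ of its free variables, one can compute $K\ge1$ with the following property. If $\Theta$ has a solution with $c_j\ge1$ and $e_j\ge Kc_j$ for all $j$, then it has one with $c_j\geq 1$ and $e_j\ge c_j^2$ for all $j$.

The proof adapts Lipshitz's method of increasing systems [18]; see also [5, 17]. Related growth results are due to van den Dries and Wilkie [7].

*Proof.* Drop the quantifiers, pass to disjunctive normal form, and add the constraints $c_j,e_j\ge1$. Split on the sign of the left side of each divisibility, so that each remaining left side is required to be at least 1. Parametrise the solutions of the linear constraints by linear sets.

This gives finitely many *systems*. A system has variables $x\in\mathbb N^n$, constraints $f(x)\mid g(x)$, and affine forms $c_j(x),e_j(x)$. Let $\mathcal D$ be its set of left sides $f$. The forms in $\mathcal D$ and the forms $c_j,e_j$ are *positive*, meaning at least 1 on all of $\mathbb N^n$. In particular their coefficients are nonnegative.

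It suffices to prove the lemma for systems, and we do so by induction on $n$. By taking a maximum over the orderings of the variables, we may assume that the given solution $a$ satisfies $a_1\le\dots\le a_n$.

The *level* $\ell(h)$ of a nonzero form $h$ is the largest index of a variable occurring in it, or 0 if $h$ is constant. Its *leading coefficient* is the coefficient at that level. Let $\|h\|$ be the sum of the absolute values of its coefficients, including the constant term. For positive $f$,
$$\ell(h)\le\ell(f)\quad\Longrightarrow\quad |h(a)|\le\|h\|\,f(a).\tag{1}$$

For $f\in\mathcal D$, let $U_f$ be the least rational vector space of affine forms that contains $f$ and satisfies this rule: if $f'\in U_f$ and $f'\mid g$ is a constraint, then $g\in U_f$. It is computable by saturation. By induction along the saturation, each $h\in U_f$ has a computable nonzero integer multiple $\lambda h$, with integer coefficients, such that $f(x)\mid\lambda h(x)$ in every solution.

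**Case 1: some $U_f$ contains a form $h\notin\mathbb Qf$ with $\ell(h)\le\ell(f)$.**

Rescale $h$ so that $f(x)\mid h(x)$ in every solution. By (1), $a$ is a zero of one of the nonzero forms $h-qf$, where $q$ is an integer and $|q|\le\|h\|$. The zeros in $\mathbb N^n$ of each such form are a finite union of linear sets with fewer than $n$ periods. Substitution preserves positivity and gives finitely many systems with fewer variables. Take the largest of their constants.

**Case 2: for each $f\in\mathcal D$, every form in $U_f$ of level at most $\ell(f)$ lies in $\mathbb Qf$.**

This includes $n=0$. Take $K>\max_j\|e_j\|$. By (1), the existence of $a$ implies $\ell(e_j)>\ell(c_j)$ for all $j$.

We construct a solution one coordinate at a time, in such a way that each $x_i$ can be taken arbitrarily large once $x_1,\dots,x_{i-1}$ are fixed. This suffices, because we can then arrange $e_j(x)\ge x_{\ell(e_j)}\ge c_j(x)^2$.

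For forms $g,h$ of the same level $i\ge1$, with leading coefficients $g_i,h_i$, put $[g,h]=h_ig-g_ih$. Choose a finite set $\mathcal E$ of nonzero integer forms containing:

- all nonzero sides of constraints;
- for each $f\in\mathcal D$, an element of $U_f$ of each level that occurs in $U_f$;
- every nonzero bracket $[g,h]$ of two of its own members.

Such a finite set exists because brackets lower the level. Let $\mathcal E_i$ consist of its members of level at most $i$.

Call a prime *small* if it is at most $|\mathcal E|$ or divides a leading coefficient of a member of $\mathcal E$. Call it *large* otherwise. Write $v_p$ for the $p$-adic valuation. Let $Q$ be a product of powers of small primes with $v_p(Q)>v_p(f(a))$ for all small $p$ and all $f\in\mathcal D$.

After choosing $x_1,\dots,x_i$ we maintain two conditions.

- **(A)** The chosen coordinates agree with those of $a$ modulo $Q$, and $h(x)\ne0$ for all $h\in\mathcal E_i$.
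- **(B)** If a large prime $p$ divides $f(x)$ for some $f\in\mathcal D\cap\mathcal E_i$, then there are $f_p\in\mathcal D$ and $m_p\ge1$ such that, for all $h\in\mathcal E_i$,
$$v_p(h(x))=\begin{cases}m_p&\text{if }h\in U_{f_p},\\0&\text{otherwise.}\end{cases}$$

Both hold for $i=0$. Suppose they hold for $i-1$. Call a large prime *old* if it divides $h(x)$ for some $h\in\mathcal E_{i-1}$. There are finitely many old primes, and for each we impose a congruence on $x_i$.

Suppose first that $f_p$ is defined and that some $g\in\mathcal E\cap U_{f_p}$ has level $i$. Require $p^{m_p}\mid g(x)$, which fixes $x_i$ modulo $p^{m_p}$. For $h\in\mathcal E$ of level $i$, we have
$$g_ih=h_ig+[h,g],$$
and $[h,g]\in U_{f_p}$ exactly when $h\in U_{f_p}$. By (B), $p\nmid h(x)$ if $h\notin U_{f_p}$, and $p^{m_p}\mid h(x)$ if $h\in U_{f_p}$. In the latter case $p^{m_p+1}\mid h(x)$ for exactly one of the $p$ lifts of $x_i$ modulo $p^{m_p+1}$. Since $p>|\mathcal E|$, we can choose a lift avoiding all these events.

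For every other old prime, choose $x_i$ modulo $p$ so that no member of $\mathcal E$ of level $i$ vanishes modulo $p$. In both situations (B) is preserved for $p$.

The Chinese remainder theorem gives arbitrarily large $x_i$ satisfying these congruences and (A).

It remains to check (B) for a large prime $p$ that is not old and divides $f(x)$, where $f\in\mathcal D$ has level $i$. Put $f_p=f$ and $m_p=v_p(f(x))$. By the assumption of Case 2, the members of $U_f\cap\mathcal E_i$ are rational multiples of $f$. They have valuation $m_p$, since $p$ divides no leading coefficient. For any other $h\in\mathcal E$ of level $i$, the bracket $[h,f]$ lies in $\mathcal E_{i-1}$. Its value is prime to $p$, and hence so is $h(x)$. This proves (B).

Finally, let $f\mid g$ be a constraint. For small $p$, condition (A) gives $v_p(f(x))=v_p(f(a))\le v_p(g(x))$. If a large $p$ divides $f(x)$, then $f\in U_{f_p}$ by (B), so $g\in U_{f_p}$ and $v_p(g(x))\ge m_p=v_p(f(x))$. Thus $x$ is a solution. ∎

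## 4. Replacing a factor

Let $R\subseteq\Gamma^*$ be regular. Write $u\approx u'$ if $u$ and $u'$ have the same letter counts and the same image in the syntactic monoid of $R$.

Let $B$ be a one-way nondeterministic automaton over $\Gamma$, with integer weights and no empty moves. Let $W_{pq}(u)$ be the finite set of weights of its paths from $p$ to $q$ reading $u$.

**Lemma 8.** From $R$ and $B$ one can compute $F,M\ge1$ with the following property. Whenever $Y\subseteq W_{pq}(u)$ and $|Y|\ge F$, there is a word $u'\approx u$ such that:

1. $\min W_{st}(u)\in W_{st}(u')$ for all states $s,t$ with $W_{st}(u)\ne\emptyset$;
2. there are $y_0,y_1,y_2\in W_{pq}(u')$, all at most $\max Y$, with $M\in\mathbb Z(y_1-y_0)+\mathbb Z(y_2-y_0)$.

*Proof.* Fix a syntactic class, a set $P$ of pairs of states, and a pair $(p,q)$. Let $X$ be the set of vectors
$$\big(\text{letter counts of }v,\ (m_{st})_{(s,t)\in P},\ y_0,y_1,y_2\big)$$
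such that $v$ lies in the class, $m_{st}\in W_{st}(v)$, and $y_0,y_1,y_2\in W_{pq}(v)$. A product construction and Parikh's theorem show that $X$ is effectively Presburger-definable.

There are finitely many such sets $X$. Choose $h$ and $M$ so that each is defined by a Boolean combination of at most $h$ inequalities and of congruences whose moduli divide $M$. Put $F=M(h+2)$.

Given $u$ and $Y$, take the set $X$ for the class of $u$ and for $P=\{(s,t):W_{st}(u)\ne\emptyset\}$. Choose $Y'\subseteq Y$ consisting of $h+2$ numbers congruent modulo $M$. Let $y_0<y_1$ be two of them with the least difference $\delta$. Note that $M\mid\delta$.

Fix all coordinates but the last to be the letter counts of $u$, the minima $\min W_{st}(u)$, and $y_0,y_1$. The resulting fibre of $X$ contains $Y'$, as witnessed by $u$ itself.

The inequalities divide $\mathbb Z$ into at most $h+1$ intervals, on each of which membership in the fibre depends only on the residue modulo $M$. Two elements $y<y'$ of $Y'$ lie in the same interval. Since $y'-y\ge\delta$, some $y_2\in[y,y']$ satisfies $y_2\equiv y_0+M\pmod\delta$. Then $y_2\equiv y\pmod M$, so $y_2$ lies in the fibre. Take for $u'$ a word witnessing this. ∎

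Property 1 lets us reroute any number of paths through $u'$ without increasing their weights. The modulus $M$ does not depend on how many paths are rerouted.

## 5. The tree of cycles of a run

Decompose an accepting run into a simple accepting path and a multiset of simple cycles. Form a graph whose nodes are these pieces, with repeated cycles as separate nodes, and join two nodes if they touch. This graph is connected. Fix a breadth-first spanning tree, rooted at the path. A *branch* is a tree path starting at the root.

Nodes whose depths differ by at least two do not touch. This has two consequences.

- The nodes of a union of $m\ge1$ branches sum to a $2m$-thin accepting run.
- The nodes of a nonempty downward path avoiding the root sum to a 2-thin closed walk, which touches the parent of its top node.

The *breadth* of the run, for this fixed tree, is the largest size of an antichain of non-root nodes with pairwise different weights. The second part of the next lemma uses a finite version of the star–comb argument [6].

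**Lemma 9.** Let an accepting run have weight $z$, and let $n,D\ge1$.

**(a)** If its breadth is at most $n$, then $z$ is a value of a $2n$-scheme on the same word.

**(b)** Suppose its breadth is at least $2^{(2D+1)^2}$. After possibly negating all weights, and hence $z$, there are on the same word

- a 4-thin accepting run $\beta$,
- a 1-thin closed walk $\nu$ that is empty or touches $\beta$, and
- 2-thin closed walks $\tau_1,\dots,\tau_D$ touching $\beta$, with $0<\mathrm{wt}(\tau_1)<\dots<\mathrm{wt}(\tau_D)$,

with the following property. For every $M\ge1$ there are fewer than $M$ closed walks $\eta_1,\eta_2,\dots$, each 2-thin and touching $\beta$ or an earlier one, such that
$$b:=\mathrm{wt}(\beta)+\sum_i\mathrm{wt}(\eta_i)\equiv z\pmod M.$$
Moreover, either $\mathrm{wt}(\nu)<0$, or $z-b\ge\sum_{i\in J}\mathrm{wt}(\tau_i)$ for a set $J\subseteq\{1,\dots,D\}$ omitting fewer than $M$ indices.

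*Proof.* (a) Choose non-root nodes greedily. A node is eligible if it is not on the branch to a chosen node and its weight differs from all chosen weights. Always choose a deepest eligible node.

The chosen nodes form an antichain with different weights, so there are at most $n$ of them. Let $\beta$ be the sum over the union of the root and their branches. Every node outside this union has the weight of a chosen node. Hence $\beta$ and the chosen nodes form the required scheme.

(b) Take an antichain witnessing the breadth, and consider the subtree formed by its branches. Descend in this subtree from the root to a leaf, always moving to a child with the most leaves below it. Call this branch the *spine*.

At a node with $m$ children, we pass by $m-1$ children and keep a fraction at least $1/m\ge2^{-(m-1)}$ of the leaves. So we pass by at least $(2D+1)^2$ children in total.

From each such child, take a downward path to an antichain node. Record its weight both with and without its last node. These pairs of numbers have pairwise different differences, so one of the two coordinates takes at least $2D+1$ values. At least $D$ of these values have the same strict sign, which we may assume is positive. The corresponding paths give $\tau_1,\dots,\tau_D$. They lie in disjoint subtrees off the spine, and any branch meets at most one of these subtrees.

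If some non-root node has negative weight, let $\nu$ be such a node, and let $S_0$ be the union of the spine and the branch to $\nu$. Otherwise let $\nu$ be empty and let $S_0$ be the spine. Let $\beta$ be the sum over $S_0$.

Given $M$, take a minimal rooted subtree $S\supseteq S_0$ whose total weight is congruent to $z$ modulo $M$. One exists because the whole tree has weight $z$. By the zero-sum principle and minimality, $S$ has fewer than $M$ leaves outside $S_0$. Adding their branches one at a time partitions $S\setminus S_0$ into downward paths. These give the $\eta_i$.

If there is no negative non-root node, then $S$ meets fewer than $M$ of the paths defining the $\tau_i$. Since $z-b$ is the total weight of the nodes outside $S$, the last assertion follows. ∎

## 6. Proof of Theorems 6 and 2

**Proposition 10.** Given an instance and $n\ge1$, one can compute $N>n$ and $k$ with the following property. If some solution is witnessed by runs each of breadth at most $n$ or at least $N$, then there is a $k$-solution.

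This implies Theorem 6. Put $n_0=1$, and let $n_{i+1},k_i$ be the numbers computed from $n_i$, for $0\le i\le r$. A solution is witnessed by $r$ runs, so one of the $r+1$ open intervals $(n_i,n_{i+1})$ contains none of their breadths. Hence $k=\max_i k_i$ works.

*Proof of Proposition 10.*

**Step 1: the constants.** Fix a nonempty set $H\subseteq\{1,\dots,r\}$, intended to index the runs of large breadth. An *annotated word* is a word ${\vdash}w{\dashv}$ labelled with:

- for each $j\notin H$, a $2n$-scheme of $A_j$;
- for each $j\in H$, a 4-thin accepting run $\beta_j$ of $A_j$ and two 2-thin closed walks $\nu_j,\kappa_j$, each empty or touching $\beta_j$.

The annotated words form a regular language $R$.

For each $j\in H$, construct two one-way automata with weights that read annotated words. The automaton $B_j^\circ$ guesses, position by position, the labels of a 2-thin closed walk of $A_j$. The automaton $B_j^\bullet$ does the same and also checks that this walk touches $\beta_j$. Each transition carries the guessed label and has that label's weight. Thus accepting paths describe exactly the indicated walks, with their weights.

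Let $B$ be the disjoint union of these automata. Take $F,M$ from Lemma 8, and put $k=\max(2n,2M+4)$.

Let $\Theta$ be a formula in the variables $z_1,\dots,z_r$ and $(c_j,e_j)_{j\in H}$. It asserts $\varphi(z_1,\dots,z_r)$ and the existence of $k$-schemes of $A_1,\dots,A_r$ on a common word such that:

- for $j\notin H$, $z_j$ is a value of the $j$th scheme;
- for $j\in H$, $z_j-e_j$ is a value of the $j$th scheme, and its first four closed walks have weights $c_j,a_{j0},a_{j1},a_{j2}$ satisfying
$$c_j\ge1,\qquad a_{j0},a_{j1},a_{j2}\le c_j,\qquad e_j\in\mathbb Za_{j0}+\mathbb Za_{j1}+\mathbb Za_{j2}.$$

By Lemma 5, $\Theta$ is effectively an EPAD formula.

*A solution of $\Theta$ with $e_j\ge c_j^2$ for all $j\in H$ gives a $k$-solution of the instance.* Indeed, modulo $c_j$, the number $e_j$ is a sum of terms from $\{a_{j0},a_{j1},a_{j2}\}$. By the zero-sum principle, fewer than $c_j$ terms suffice. Their sum is at most $c_j^2\le e_j$, so $e_j\in\langle c_j,a_{j0},a_{j1},a_{j2}\rangle$. Thus $z_j$ is a value of its scheme.

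Let $K$ be given by Lemma 7 for $\Theta$. It now suffices to satisfy $\Theta$ with
$$e_j\ge Kc_j\quad\text{for all }j\in H.\tag{2}$$

Let $t\ge2$ bound both the number of states and the number of transitions of $B$. Put
$$L=M^r,\qquad G=Ft^2,\qquad E=(Gt)^{r(L+M)+1}.$$

Negating the weights of some $A_j$, and the corresponding variables in $\varphi$, does not affect the existence of $k$-solutions. Perform the computation above for every nonempty $H$ and every such choice of signs. Let $D$ be the largest resulting value of $E+M+K$. Output $N=\max(n+1,2^{(2D+1)^2})$ and the largest resulting value of $k$.

**Step 2: annotating a solution.** Take a solution as in the statement, and let $H$ index its runs of breadth at least $N$. If $H$ is empty, Lemma 9(a) finishes the proof.

Otherwise apply Lemma 9(b) to each $j\in H$, negating weights where necessary. From now on use the constants belonging to this $H$ and these signs. For the modulus $M$, the lemma gives walks $\beta_j,\nu_j,\tau_{j,i},\eta_{j,i}$ and numbers $b_j\equiv z_j\pmod M$.

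Put $\kappa_j=\tau_{j,E}$ and $c_j=\mathrm{wt}(\kappa_j)\geq 1$. Since $D\ge E+M+K$,
$$\mathrm{wt}(\nu_j)<0\qquad\text{or}\qquad z_j-b_j\ge Kc_j.\tag{3}$$
Together with the schemes from Lemma 9(a) for $j\notin H$, this gives an annotated word $\hat w\in R$.

Fix accepting paths on $\hat w$ of $B_j^\circ$ for the walks $\eta_{j,i}$, and of $B_j^\bullet$ for $\tau_{j,1},\dots,\tau_{j,E}$. For each $\eta_{j,i}$, *protect* one position where it touches $\beta_j$ or an earlier $\eta_{j,i'}$. Fewer than $rM$ positions are protected.

**Step 3: finding factors with many weights.** Fix $j\in H$. For an interval $I$ of positions, let $v(I)$ be the number of different weights accumulated on $I$ by the paths for $\tau_{j,1},\dots,\tau_{j,E}$. The whole word has $v=E$, a single position has $v\le t$, and adjacent intervals satisfy $v(I\cup I')\le v(I)v(I')$.

Scan the word from the left, closing the current interval as soon as $v\ge G$. Each closed interval, and the leftover interval if there is one, has $v\le Gt$. By the choice of $E$, at least $r(L+M)$ intervals are closed. At least $rL$ of them contain no protected position.

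From these families choose $L$ intervals for each $j\in H$, with all chosen intervals pairwise disjoint. To do so, take the family whose $L$th interval ends first and keep its first $L$ intervals. Discard the first $L$ intervals of every other family, and repeat with those families.

Let $I$ be an interval chosen for $j$, and let $u_I$ be the factor of $\hat w$ on it. Since $v(I)\ge Ft^2$, there are states $p_I,q_I$ such that the paths for $\tau_{j,1},\dots,\tau_{j,E}$ crossing $I$ from $p_I$ to $q_I$ accumulate at least $F$ different weights there. Let $Y_I$ be this set of weights. Lemma 8 supplies a replacement $u_I'\approx u_I$.

**Step 4: choosing which factors to replace.** Suppose a path of $B$ crosses $u_I$ from $p$ to $q$. To *reroute* it is to replace this part by a path on $u_I'$ from $p$ to $q$ of weight $\min W_{pq}(u_I)$. This is possible by Lemma 8, and it never increases the weight.

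For every chosen interval $I$ and every $j'\in H$, let $d_I(j')\ge0$ be the total weight lost by rerouting all the $\eta_{j',i}$ on $I$. This defines a vector $d_I\in\mathbb N^H$.

For each $j\in H$, apply the zero-sum principle in $(\mathbb Z/M)^H$ to its $L=M^r$ intervals. It gives a nonempty subfamily $\mathcal I_j$ with
$$\sum_{I\in\mathcal I_j}d_I\equiv0\pmod M.\tag{4}$$

Replace $u_I$ by $u_I'$ for all $I\in\bigcup_j\mathcal I_j$. The new word $\hat w'$ lies in $R$ and has the same letter counts as $\hat w$. Therefore every walk in its annotation has the same weight as before. In particular, for $j\notin H$, the number $z_j$ is still a value of the annotated scheme.

**Step 5: the new schemes.** Fix $j\in H$. Let $\beta_j',\nu_j',\kappa_j'$ be the walks annotated on $\hat w'$.

Reroute each $\eta_{j,i}$ on all replaced intervals. This gives an accepting path of $B_j^\circ$, and hence a 2-thin closed walk $\eta'_{j,i}$. All labels at protected positions are unchanged, so each of these walks touches $\beta_j'$ or an earlier one. Thus
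$$\beta_j''=\beta_j'+\sum_i\eta'_{j,i}$$
is a $k$-thin accepting run. Its weight $b_j'$ satisfies $b_j'\le b_j$ and, by (4), $b_j'\equiv z_j\pmod M$.

Choose $I\in\mathcal I_j$. Among the paths for $\tau_{j,1},\dots,\tau_{j,E}$, take one that crosses $I$ from $p_I$ to $q_I$ with weight $\max Y_I$. Reroute it on all the other replaced intervals. On $I$, use in turn the three paths from part 2 of Lemma 8.

We obtain three accepting paths of $B_j^\bullet$, and hence three 2-thin closed walks $\alpha_{j0},\alpha_{j1},\alpha_{j2}$ touching $\beta_j'$. Their weights $a_{j0},a_{j1},a_{j2}$ are at most $c_j$. They differ from $y_0,y_1,y_2$ by a common constant, so the group they generate contains $M$.

Take the scheme
$$(\beta_j'';\ \kappa_j',\alpha_{j0},\alpha_{j1},\alpha_{j2},\nu_j'),$$
padded with empty walks. Put $e_j=z_j-b_j'-x\,\mathrm{wt}(\nu_j)$, where $x$ is a sufficiently large multiple of $M$ if $\mathrm{wt}(\nu_j)<0$, and $x=0$ otherwise.

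Then $z_j-e_j$ is a value of this scheme. Also $M\mid e_j$, so $e_j\in\mathbb Za_{j0}+\mathbb Za_{j1}+\mathbb Za_{j2}$. Finally, (3) and $b_j'\le b_j$ give $e_j\ge Kc_j$. We have satisfied $\Theta$ and (2). ∎

This proves Theorem 6 and, with Lemma 5, Theorem 2.

## 7. Counter machines and Parikh automata

### Proof of Theorem 1

The counter starts at zero. Each transition requires it to be zero or requires it to be positive, and then adds $-1$, $0$ or $1$. Decrements occur only under the positive test. We may assume that accepting computations are nonempty.

A computation with at most $m$ reversals splits into at most $m+1$ monotone phases. In each phase the test outcome changes at most once. So the computation splits into $r\le2(m+1)$ nonempty segments, each with a fixed direction (nondecreasing or nonincreasing) and a fixed test outcome.

Enumerate the finitely many *plans*. A plan specifies $r$ and, for each segment, its direction, its test outcome and its last transition. The directions change at most $m$ times, and the last transition of segment $r$ enters an accepting state.

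For a given plan, enlarge the alphabet with marks $1,\dots,r$ for the head positions at the ends of the segments. Marks on an endmarker are recorded in the plan instead, and mark 0 is on $\vdash$.

The automaton $A_j$ checks that each mark occurs exactly once and walks to mark $j-1$. It then simulates segment $j$ from the state determined by the plan, using only transitions with the prescribed direction and test. It ends the simulation with the prescribed last transition, arriving at mark $j$, and accepts. Simulated transitions have their counter increments as weights. All other transitions have weight zero.

Put $h_j=z_1+\dots+z_j$, and let $\varepsilon_j$ be the increment of the last transition of segment $j$. The counter values tested in that segment move monotonically from $h_{j-1}$ to $h_j-\varepsilon_j$. Hence all its tests succeed exactly when these two numbers are both zero or both positive, as the plan prescribes.

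Let $\varphi$ be the conjunction of these conditions. The machine accepts some word exactly when the instance for some plan has a solution. Apply Theorem 2. ∎

Using separate marks for several machines, the same proof decides whether finitely many such machines accept a common word.

### Proof of Theorem 3

**Decidability.** Consider a component of rank at most one. The weights of its closed walks generate a group $\mathbb Zv$, for a computable vector $v$. Fix a root state, and let $\pi(q)$ be the weight of a chosen path from the root to $q$.

For a transition $p\to q$ of weight $\lambda$ inside the component, $\pi(p)+\lambda-\pi(q)$ is a difference of weights of two closed walks. So it equals $mv$ for an integer $m$. Give the transition the scalar weight $m$. A walk from $p$ to $q$ of scalar weight $z$ then has vector weight $\pi(q)-\pi(p)+zv$.

A run enters each component at most once. Enumerate its initial and final states and its sequence of transitions between components. Mark the corresponding head positions, and simulate each part of the run by a weighted automaton, as above. The total vector is an affine function of the scalar weights, so Theorem 2 applies.

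**Undecidability.** It is undecidable whether a system of equations of the forms $x=1$, $x+y=z$ and $xy=z$ has a solution in $\mathbb N$ [19]. We replace all its products by divisibilities and a single product. (A related quotient-sharing device is used for bounded multiplication in [1].)

Let $s$ be the sum of the original unknowns. Introduce $m,Y,Z\in\mathbb N$ with
$$m,Y\ge1,\qquad s+1\mid m,\qquad s+2\mid m,\qquad Z=mY.$$
Replace each original equation $xy=z$, using fresh $y',u\in\mathbb N$, by
$$y'\ge Y,\quad u\le Z,\quad y'\mid u,\quad m+1\mid y'-1,\quad m+1\mid u-x,\quad m\mid y'-y,\quad m\mid u-z.$$

These constraints imply $m\ge(s+1)(s+2)$ and $u=qy'$ with $0\le q\le m$. Reducing modulo $m+1$ gives $q=x$. Reducing modulo $m$ then gives $z\equiv xy$. Both numbers lie in $[0,m)$, so $z=xy$.

Conversely, given a solution of the original system, take $m=(s+1)(s+2)$ and $Y=m(m+1)$. Choose each $y'\in[Y,2Y)$ by the Chinese remainder theorem, and put $u=xy'\le2sY\le Z$. All the differences above are then nonnegative. We may therefore name both sides of each divisibility by further unknowns in $\mathbb N$.

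A two-way Parikh automaton now reads all unknowns as unary blocks over distinct letters. It counts each block in a separate component, into a separate counter. The final formula checks the linear constraints.

For each constraint $a\mid b$, another component sweeps the block of $a$ any number of times, adding its length to a fresh counter each time. The final formula compares this counter with $b$. All components so far have rank at most one.

For $Z=mY$, one component does the same with the block of $Y$ and also counts its sweeps, as in [8]. The final formula compares these two counters with $Z$ and $m$. Only this component has rank two. ∎

### Proof of Theorem 4

We exchange two cycles of a run, a standard technique for Parikh automata [3]. Let $x_1,\dots,x_{2^n}$ list $\{b,c\}^n$, and put $u=x_1x_1x_2x_2\cdots x_{2^n}x_{2^n}$. Take an accepting run on the word $a^k\#u\in L_n$, and record its state in the middle of each $x_ix_i$.

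Suppose the same state is recorded for three indices $i<j<l$. Cut $u=u_0u_1u_2u_3$ at these three points. Exchanging the two cycles gives a run on $a^k\#u_0u_2u_1u_3$ with the same final state and the same total vector. So this word is accepted.

All four pieces have length at least $n$. Hence a pair of positions at distance $n$ lies within one piece or straddles exactly one cut. Mismatches within pieces are unchanged. The old cuts contributed no mismatches. The new cuts contribute the Hamming distances
$$d(x_i,x_j)+d(x_l,x_i)+d(x_j,x_l)>0.$$
So the new word is not in $L_n$, a contradiction. Each state is therefore recorded at most twice, and there are at least $2^{n-1}$ states. ∎

## 8. Why the letter counts must change

A natural approach to Theorem 1 is to find a bounded sublanguage with the same Parikh image and then apply [4]. This approach cannot succeed, which is why our proof lets Lemma 7 change the numbers in a solution.

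**Proposition 11.** The language
$$\{a^{n_1}\#\cdots a^{n_l}\#\,b^Nc^z:\ z\in\langle N+n_1,\dots,N+n_l\rangle\}$$
is accepted by a two-way nondeterministic one-counter machine with one reversal. It has no bounded sublanguage with the same Parikh image.

*Proof.* The machine repeatedly chooses a block and adds $n_i+N$ to its counter. It then subtracts $z$ and tests for zero.

Say that a list of pairs $(n_i,x_i)\in\mathbb N^2$ *realises* the triple $(\sum n_i,\sum x_i,\sum n_ix_i)$. We claim that for every $k$ there is a realisable triple all of whose realisations have at least $k$ different positive $n_i$.

For $k=0$ take $(0,0,0)$. Given a triple $(T_0,X_0,Z_0)$ for $k$, let $m$ be large and put
$$T=m^2,\qquad X=m^2+m,\qquad Z=Z_0+(T-T_0)(X-X_0).$$
This triple is realised by adding one pair to a realisation of the old one.

In any realisation, let $x_1$ be maximal, and put $T'=T-n_1$ and $X'=X-x_1$. With constants depending only on the old triple,
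$$\sum_i n_i(X-x_i)=TX-Z=T_0X+X_0T+O(1).$$
The left side is at least $TX'$, so $X'=O(1)$. It is also at least $T'(X-X')$, so $T'=O(1)$. It therefore equals $T'X+X'T+O(1)$. Comparing the coefficients of $m^2$ and $m$ gives $T'=T_0$ and $X'=X_0$ for large $m$. The remaining pairs realise the old triple, and $n_1>T_0$. This proves the claim.

For a triple $(T,X,Z)$ as in the claim, take $N>TX$ and $z=XN+Z$. The language contains words with $T$ letters $a$, $N$ letters $b$ and $z$ letters $c$. In any such word, $z=\sum x_i(N+n_i)$ forces $\sum x_i\le X$, and hence $\sum n_ix_i<N$. So $\sum x_i=X$ and $\sum n_ix_i=Z$, and the word has $a$-blocks of at least $k$ different lengths.

In a bounded language, the number of different lengths of maximal $a$-blocks in a word is bounded. Since $k$ is arbitrary, the proposition follows. ∎

The complexity of the problems in Theorems 1 and 2 remains open, and we claim no elementary bound for our algorithm. The problem in Theorem 2 contains EPAD satisfiability and is therefore NEXP-hard [1].

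## References

1. I. Barros, M. Cadilhac, G. A. Pérez. NEXP-completeness of existential Presburger arithmetic with divisibility. arXiv:2606.14167, 2026.
2. A. P. Bel'tyukov. Decidability of the universal theory of natural numbers with addition and divisibility. *J. Soviet Math.* 14, 1980.
3. M. Cadilhac, A. Finkel, P. McKenzie. On the expressiveness of Parikh automata and related models. arXiv:1101.1547, 2011.
4. Z. Dang, O. H. Ibarra, Z.-W. Sun. On two-way nondeterministic finite automata with one reversal-bounded counter. *Theoret. Comput. Sci.* 330:59–79, 2005. Preliminary version in ISAAC 2002.
5. R. Défossez, C. Haase, A. Mansutti, G. A. Pérez. Integer programming with GCD constraints. SODA 2024.
6. R. Diestel. *Graph Theory*, Chapter 8. Springer.
7. L. van den Dries, A. J. Wilkie. The laws of integer divisibility, and solution sets of linear divisibility conditions. *J. Symbolic Logic* 68:503–526, 2003.
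8. E. Filiot, S. Guha, N. Mazzocchi. Two-way Parikh automata. arXiv:1907.09362, 2019.
9. N. Friesen, O. H. Ibarra, J. Jirásek, I. McQuillan. Store languages of Turing machines and counter machines. arXiv:2509.02828, 2025.
10. S. Ginsburg, E. H. Spanier. Bounded ALGOL-like languages. *Trans. Amer. Math. Soc.* 113, 1964.
11. S. Ginsburg, E. H. Spanier. Semigroups, Presburger formulas, and languages. *Pacific J. Math.* 16, 1966.
12. E. M. Gurari, O. H. Ibarra. Two-way counter machines and Diophantine equations. *J. ACM* 29, 1982.
13. O. H. Ibarra. Reversal-bounded multicounter machines and their decision problems. *J. ACM* 25:116–133, 1978.
14. O. H. Ibarra, T. Jiang, N. Tran, H. Wang. New decidability results concerning two-way counter machines. *SIAM J. Comput.* 24:123–137, 1995.
15. O. H. Ibarra, I. McQuillan. On the density of languages accepted by Turing machines and other machine models. arXiv:1903.03018.
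16. O. H. Ibarra, I. McQuillan. Variations of checking stack automata: obtaining unexpected decidability properties. arXiv:1705.09732.
17. A. Lechner, J. Ouaknine, J. Worrell. On the complexity of linear arithmetic with divisibility. LICS 2015.
18. L. Lipshitz. The Diophantine problem for addition and divisibility. *Trans. Amer. Math. Soc.* 235:271–283, 1978.
19. Yu. V. Matiyasevich. *Hilbert's Tenth Problem*. MIT Press, 1993.
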